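\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\LARGE The first and any one further coefficient of the\\[3pt]
Bergman function expansions for Hartogs domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract}\quad
Feng classified the K\"ahler metrics with potential $\phi(z)+F(\phi(z)+\ln\|w\|^2)$ on a Hartogs domain whose Bergman coefficients $\ba_1$ and $\ba_2$ are constant. We solve this problem for the pair $(\ba_1,\ba_j)$, for every $j\ge2$. The functions $F$ that occur do not depend on $j$, whereas the condition on the base changes when $j$ exceeds the dimension $n$. For complete invariant metrics on Cartan-Hartogs domains, Feng's list remains valid for $2\le j\le n$, and for $j>n$ it is enlarged by one explicit family of K\"ahler-Einstein metrics. We also prove that a radial metric of constant scalar curvature with one constant coefficient $\ba_j$, $j\geq2$, has all its coefficients constant. The proofs rest on the positivity, at every order, of the constants that govern the leading poles of the coefficients in the momentum variable.

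\smallskip
\noindent\textbf{Key words:} Bergman function expansion $\cdot$ Constant scalar curvature $\cdot$ Momentum profile $\cdot$ Cartan-Hartogs domains $\cdot$ Radial metrics

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 32Q15 $\cdot$ 32A25 $\cdot$ 53C55

\section{Introduction}

Consider a K\"ahler metric $g$ on a domain $M\subset\C^n$, with K\"ahler form $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\Phi$. Denote by $K_\alpha$ the reproducing kernel of the holomorphic functions in $L^2(M,e^{-\alpha\Phi}\omega^n/n!)$. The Bergman function is $\varepsilon_M(\alpha;Z)=e^{-\alpha\Phi(Z)}K_\alpha(Z,\bar Z)$. We use its expansion in the following form. If $M$ carries some complete K\"ahler metric and the Ricci curvature of $g$ is bounded below, then, locally uniformly as the integer $\alpha$ tends to infinity,
\begin{equation}\label{exp}
\varepsilon_M(\alpha;Z)\sim\sum_{j\ge0}a_j(Z)\alpha^{n-j},
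\end{equation}
where the $a_j$ are universal polynomials in the curvature of $g$ and its covariant derivatives. This formulation is \cite[Proposition 1.1]{EXX}; see also \cite{E2,MM}. The same polynomials define $a_j$ for an arbitrary K\"ahler metric. By Lu \cite{Lu},
\begin{equation}\label{a12}
a_0=1,\qquad a_1=\tfrac12k_g,\qquad
a_2=\tfrac13\triangle k_g+\tfrac1{24}|R_g|^2-\tfrac16|\mathrm{Ric}_g|^2+\tfrac18k_g^2,
\end{equation}
where $k_g$ is the scalar curvature. Thus the metrics with constant $a_1$ are the constant scalar curvature K\"ahler (cscK) metrics.

This paper asks which cscK metrics have a second constant coefficient. For $a_2$ the question was answered by Feng for radial metrics \cite{F1} and for metrics of Calabi type on Hartogs domains \cite{F2,F3}, after work of Feng-Tu \cite{FT} on a particular metric. For $a_3$, Loi-Salis-Zuddas \cite{LSZ2} proved that a radial cscK metric has constant $a_3$ exactly when it has constant $a_2$, and Cristofori-Zedda \cite{CZ} studied the K\"ahler-Einstein case. Loi-Mossa-Zuddas \cite{LMZ} treated complete radial cscK surfaces whose expansion is finite. The classifications in \cite{F1,F2,F3,LSZ2} start from the curvature expressions of $a_2$ and $a_3$. We know of no earlier classification for a single coefficient of arbitrary order, which is what we give here.

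We work in the setting of \cite{F3}, which contains that of \cite{F2}. Let $d,d_0\ge1$, $n=d+d_0$ and $\lambda\in\mathbb R\setminus\{0\}$. Let $\phi$ be a smooth potential of a K\"ahler metric $g_\phi$ on a domain $\Omega\subset\C^d$. Put
\[
t=\lambda\phi(z)+\ln\|w\|^2,\qquad \Phi_F(z,w)=\phi(z)+F(t),\qquad (z,w)\in\Omega\times\C^{d_0},
\]
and let $g_F$ be the metric with potential $\Phi_F$. From now on $a_j$ refers to $g_\phi$ and $\ba_j$ to $g_F$. For $A\in\mathbb R$ and $c>0$ set
\[
F_{A,c}(t)=-\frac1A\ln(1-Ace^t)\quad(A\ne0),\qquad F_{0,c}(t)=ce^t .
\]
Write $\Pi_k(h)=\prod_{l=1}^k(1-lh)$, with $\Pi_0=1$, and define functions $b_i$ on $\Omega$ by the identity of formal power series
\begin{equation}\label{defb}
\sum_{i\ge0}a_ih^i=\sum_{i\ge0}b_ih^i\,\frac{\Pi_d(\lambda h)}{\Pi_i(\lambda h)} .
\end{equation}
Then $b_0=1$, $b_1=a_1+\frac12\lambda d(d+1)$, and $b_i-a_i$ is a linear combination of $a_0,\dots,a_{i-1}$. The condition $b_1=\dots=b_j=0$ says that $a_1,\dots,a_j$ are the coefficients of $h,\dots,h^j$ in $\Pi_d(\lambda h)$.

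\begin{Theorem}\label{T1}
Let $M$ be the Hartogs domain $\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<e^{-\lambda\phi(z)}\}$, or the whole of $\Omega\times\C^{d_0}$. Suppose that $\Phi_F$ is a smooth K\"ahler potential on $M$, normalized by $F(-\infty)=0$. Fix any integer $j\ge2$. Then $\ba_1$ and $\ba_j$ are both constant if and only if one of the following holds for some $c>0$.

$(\mathrm i)$ $d=1$, $a_1$ is constant, and $F=F_{A,c}$ with $A=(d_0\lambda-a_1)/n$.

$(\mathrm{ii})$ $d>1$, $j\le n$, $F=F_{\lambda,c}$, and $b_1=b_2=\dots=b_j=0$.

$(\mathrm{iii})$ $d>1$, $j>n$, $F=F_{\lambda,c}$, $b_1=0$, and $b_{n+1}=\dots=b_j=0$.

In case $(\mathrm i)$ all coefficients of $g_F$ are constant. In case $(\mathrm{ii})$, $\ba_1,\dots,\ba_j$ are constant. In case $(\mathrm{iii})$, $\ba_{n+1}=\dots=\ba_j=0$.

If $M$ is the Hartogs domain, $\lambda=1$ and $g_\phi$ is complete, then the metric given by $F_{A,c}$ is complete exactly when $Ac=1$.
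\end{Theorem}

The case $j=2$ gives \cite[Theorem 1.1]{F2} and its extension \cite[Theorem 2.2]{F3}.

Next let $\Omega\subset\C^d$ be a Cartan domain, that is, an irreducible bounded symmetric domain in its circular realization. Let $p$ be its genus and $N$ its generic norm. For $\mu>0$, the choice $\lambda=1$, $\phi=-\mu\ln N(z,\bar z)$ gives the Cartan-Hartogs domain
\[
\Omega(\mu,d_0)=\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<N(z,\bar z)^\mu\}.
\]
Let $\mathcal G$ be the group of its automorphisms of the form
\[
(z,w)\longmapsto\Big(\gamma(z),\ \frac{N(z_0,\bar z_0)^{\mu/2}}{N(z,\bar z_0)^{\mu}}\,wU\Big),
\qquad \gamma\in\mathrm{Aut}(\Omega),\quad \gamma(z_0)=0,\quad U\in\mathcal U(d_0).
\]

\begin{Theorem}\label{T2}
Let $g$ be a complete $\mathcal G$-invariant K\"ahler metric on $\Omega(\mu,d_0)$, and fix $j\ge2$. Its coefficients $\ba_1$ and $\ba_j$ are both constant if and only if $g$ is a positive multiple of the metric with potential $\Phi$ in one of the following cases.

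$(\mathrm i)$ $d=1$ and
\[
\Phi=-\mu\ln(1-|z|^2)-\frac{(d_0+1)\mu}{d_0\mu+1}\ln\Big(1-\frac{\|w\|^2}{(1-|z|^2)^\mu}\Big).
\]

$(\mathrm{ii})$ $d>1$, $j\le n$, $\Omega$ is the unit ball, $\mu=1$ and $\Phi=-\ln(1-\|z\|^2-\|w\|^2)$.

$(\mathrm{iii})$ $d>1$, $j>n$, $\Omega$ is arbitrary, $\mu=p/(d+1)$ and $\Phi=-\ln(N(z,\bar z)^\mu-\|w\|^2)$.
\end{Theorem}

The metrics in $(\mathrm{iii})$ are the explicit K\"ahler-Einstein metrics of Wang-Yin-Zhang-Roos \cite{WYZR}. So $\ba_2$ can be replaced in \cite[Theorem 1.2]{F2} by any one of $\ba_2,\dots,\ba_n$. When $\Omega$ is not a ball, it can be replaced by no later coefficient.

The method also applies when the base is a point.

\begin{Theorem}\label{T3}
Let $n\ge2$, and let $g$ be a cscK metric with potential $F(\ln\|w\|^2)$ on a spherical shell in $\C^n$. The following are equivalent.

$(\mathrm a)$ $\ba_j$ is constant for some $j\ge2$.

$(\mathrm b)$ $\ba_j$ is constant for every $j$.

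$(\mathrm c)$ $F''=A(F')^2+F'+C$ for constants $A$ and $C$, where $C=0$ if $n\ge3$.

\noindent Under these conditions $\sum_j\ba_jh^j=\Pi_n(Ah)$. Moreover, $g$ then has constant holomorphic sectional curvature if $n\ge3$, and $g$ is flat if it is Ricci-flat.
\end{Theorem}

\begin{Remark}
$(\mathrm i)$ Theorem \ref{T3} extends \cite[Theorem 1.1]{LSZ2} from $j=3$ to all $j$.

$(\mathrm{ii})$ Conjecture 2 of \cite{LSZ1} asserts that a Ricci-flat K\"ahler metric with $a_{n+1}=0$ is flat, and it is verified there for radial and ALE surfaces. Theorem \ref{T3} proves it for radial metrics in every dimension, with any $a_j$, $j\ge2$, in place of $a_{n+1}$.

$(\mathrm{iii})$ For $j>n$ the hypothesis on $\ba_1$ cannot be omitted from Theorems \ref{T1} and \ref{T2}. Indeed, the potential $-\ln(N^\mu-\|w\|^2)$ has $\ba_j=0$ for all $j>n$ and all $\mu$; see \cite{FT} or Section 4. We do not study the single equation $\ba_j=\mathrm{const}$.
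\end{Remark}

As in \cite{F2}, we use the momentum variable $x=F'(t)$ and the profile $\varphi(x)=F''(t)$ of Hwang-Singer \cite{HS}. The profile of a cscK metric is a rational function. The plan of excluding its poles by examining the leading pole of a second coefficient is Feng's \cite{F2,F3}. The new point is that this leading pole never cancels, whatever the order of the coefficient. To prove this we express all the $\ba_j$ by two one-dimensional Laplace expansions, and use Fourier inversion to rearrange their leading poles into sums of positive terms.

Section 2 derives the formula for the $\ba_j$ and evaluates it for quadratic profiles. Section 3 contains the positivity argument and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4.

\section{The coefficients of the Bergman function expansions for Hartogs domains}

Let $F$ be smooth with $F''>0$ on an open interval $J$. Put $I=F'(J)$, let $t(x)$ be the inverse of $x=F'(t)$, and let $\varphi(x)=F''(t(x))$. For $\xi,s\in I$ set
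\begin{equation}\label{defD}
D(\xi,s)=\int_\xi^s\frac{r-\xi}{\varphi(r)}\,dr=\Big[F(\tau)-\xi\tau\Big]_{\tau=t(\xi)}^{\tau=t(s)}.
\end{equation}
We have $\partial_sD=(s-\xi)/\varphi(s)$ and $\partial_\xi D=t(\xi)-t(s)$. So, as a function of either variable, $D$ has a single critical point, at $s=\xi$. It is a minimum with value $0$ and second derivative $1/\varphi$.

For $u\in C_c^\infty(I)$, Laplace's method gives expansions
\begin{align}
\sqrt{\frac{\varphi(x)}{2\pi h}}\int e^{-D(x,s)/h}\,u(s)\,\frac{ds}{\varphi(s)}&\ \sim\ \cS u(x)=\sum_{k\ge0}h^kS_ku(x),\label{defS}\\
\frac1{\sqrt{2\pi h}}\int e^{-D(\xi,x)/h}\,u(\xi)\,\frac{d\xi}{\sqrt{\varphi(\xi)}}&\ \sim\ \cT u(x)=\sum_{k\ge0}h^kT_ku(x)\label{defT}
\end{align}
as $h\to0^+$, locally uniformly in $x$. By stationary phase, the same expansions hold as $h\to0$ along the imaginary axis, with the principal square root \cite[Theorem 7.7.5]{H}. The $S_k$ and $T_k$ are differential operators. Hence $\cS$ and $\cT$ act $\mathbb R[[h]]$-linearly on $C^\infty(I)[[h]]$. Put $\check\cS=\sum_k(-h)^kS_k$.

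\begin{Lemma}\label{L1}
$(\mathrm a)$ $S_0=T_0=\mathrm{id}$. Each of $S_ku$ and $T_ku$ is a linear combination, with universal coefficients, of terms
\[
\varphi^k\,u^{(l)}\prod_i\frac{\varphi^{(l_i)}}{\varphi},\qquad l\ge0,\quad l_i\ge1,\quad l+\sum_il_i=2k .
\]

$(\mathrm b)$ $\cS(xu)=x\,\cS u+h\,\cS(\varphi u')$ and $\cT(xu)=(x+h\varphi\partial_x)\cT u$.

$(\mathrm c)$ $\cT(\check\cS1)=1$.
\end{Lemma}

\begin{proof}
(a) Put $\epsilon=\sqrt{h\varphi(x)}$ and $\rho(v)=\varphi(x+\epsilon v)/\varphi(x)$. Substitute $x+\epsilon v$ for the variable of integration. The left sides of \eqref{defS} and \eqref{defT} become
\[
\int\exp\Big(-\int_0^v\frac{r\,dr}{\rho(r)}\Big)\frac{u(x+\epsilon v)}{\rho(v)}\frac{dv}{\sqrt{2\pi}},\qquad
\int\exp\Big(-\int_0^v\frac{(v-r)\,dr}{\rho(r)}\Big)\frac{u(x+\epsilon v)}{\sqrt{\rho(v)}}\frac{dv}{\sqrt{2\pi}}.
\]
Their expansions are obtained by expanding the integrands in $\epsilon$ and taking Gaussian moments. Each differentiation of $u$ or $\varphi$ carries one factor $\epsilon$, and $\epsilon^{2k}=h^k\varphi^k$.

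(b) For the first identity, use $(s-x)e^{-D(x,s)/h}=-h\varphi(s)\partial_se^{-D(x,s)/h}$ and integrate by parts. For the second, use $(\xi-x)e^{-D(\xi,x)/h}=h\varphi(x)\partial_xe^{-D(\xi,x)/h}$.

(c) Fix $x_0\in I$ and put $t_0=t(x_0)$. Choose $\chi\in C_c^\infty(J)$ equal to $1$ near $t_0$, and let $h$ be purely imaginary. Fourier inversion for the function $\chi e^{F/h}$ gives
\[
e^{F(t_0)/h}=\frac1{2\pi|h|}\int_{\mathbb R}e^{\xi t_0/h}\Big(\int\chi(\tau)e^{(F(\tau)-\xi\tau)/h}\,d\tau\Big)d\xi .
\]
Choose $\chi_1\in C_c^\infty(I)$ equal to $1$ near $F'(\operatorname{supp}\chi)$. Where $\chi_1(\xi)\ne1$, integration by parts shows that the inner integral is $O(|h|^L(1+|\xi|)^{-L})$ for every $L$. By \eqref{defD}, therefore,
\[
1=\frac1{2\pi|h|}\int\chi_1(\xi)e^{-D(\xi,x_0)/h}\Big(\int e^{D(\xi,s)/h}\chi(t(s))\frac{ds}{\varphi(s)}\Big)d\xi+O(|h|^\infty).
\]
Apply \eqref{defS}, with $-h$ for $h$, to the inner integral, and then \eqref{defT} to the outer one. Since $\sqrt h\sqrt{-h}=|h|$, the right side has the expansion $\cT(\check\cS1)(x_0)$.
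\end{proof}

In the rest of this section and in Theorem \ref{pole} we use the following \emph{local setting}. We assume that $x>0$ and $y:=1+\lambda x>0$ on $I$. Since
\begin{equation}\label{metric}
\partial\bar\partial\Phi_F=y\,\partial\bar\partial\phi+x\,\partial\bar\partial\ln\|w\|^2+\varphi\,\partial t\wedge\bar\partial t,
\end{equation}
$g_F$ is a K\"ahler metric on $\{(z,w):t\in J\}$. We also allow $d=0$. In that case $\Omega$ is a point, $\phi=0$, $\lambda=1$ and $a_i=0$ for $i\ge1$. Set
\[
P=y^dx^{d_0-1},\qquad Q_0=\prod_{l=1}^{d_0-1}\Big(1+\frac{lh}x\Big),\qquad Q=Q_0\sum_{i\ge0}\frac{a_i(z)h^i}{y^i}.
\]

\begin{Theorem}\label{formula}
In the local setting, with $z$ regarded as a parameter,
\begin{equation}\label{main}
\sum_{j\ge0}\ba_jh^j=\cT\Big(\frac{P\varphi\,Q}{\cS(P\varphi)}\Big).
\end{equation}
\end{Theorem}

We combine the Forelli-Rudin decomposition, used in this context in \cite{E1,FT}, with the passage from sums over monomials to Laplace integrals that is familiar in toric geometry \cite{Z}.

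\begin{proof}
\textbf{Step 1. Reductions.} Fix a point $(z_0,w_0)$, with values $t_0$ and $x_0$ of $t$ and $x$. Subtracting a constant from $\phi$ and rescaling $w$, we arrange $\phi(z_0)=0$. Keep $\phi,F,z_0,w_0$ fixed and vary $\lambda$. Then $t_0$ does not change, and the derivatives of $\Phi_F$ at $(z_0,w_0)$ are polynomials in $\lambda$. So every coefficient on either side of \eqref{main} is rational in $\lambda$, and we may assume that $\lambda$ is a positive integer. (Continuation in $\lambda$ is also used in \cite{F3}.)

Both sides depend only on the germ of $F$ at $t_0$. As $x_0>0$, we may change $F$ away from $t_0$ so that $J=\mathbb R$, $F''>0$, and $F(t)=e^t+\mathrm{const}$ near $-\infty$. Then $\Phi_F$ is a smooth K\"ahler potential on $\Omega\times\C^{d_0}$. Take a ball $B\Subset\Omega$ about $z_0$, and put $V=\{z\in B,\ t<t_0+1\}$. The domains $B$ and $V$ are bounded and pseudoconvex, and their metrics extend past their closures. Hence \eqref{exp} holds for both.

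\textbf{Step 2. An exact series.} By \eqref{metric}, the determinant of $g_F$ is $\|w\|^{-2d_0}P\varphi$ times that of $g_\phi$; compare \cite[Lemma 2.1]{F2}. Let $f$ be holomorphic on $B$ and let $\mathbf k$ be a multi-index of length $k$. Polar coordinates in $w$ give
\[
\int_V|f(z)w^{\mathbf k}|^2e^{-\alpha\Phi_F}\frac{\omega_F^n}{n!}
=\frac{\mathbf k!\,W_k}{(k+d_0-1)!}\int_B|f|^2e^{-(\alpha+\lambda k)\phi}\frac{\omega_\phi^d}{d!},
\]
where $\omega_F$ and $\omega_\phi$ are the K\"ahler forms and
\[
W_k=\int_{-\infty}^{t_0+1}e^{k\tau-\alpha F(\tau)}P(F'(\tau))F''(\tau)\,d\tau .
\]
Different multi-indices give orthogonal subspaces, and these span the weighted Bergman space of $V$. Thus
\begin{equation}\label{series}
\varepsilon_V(\alpha;z_0,w_0)=\sum_{k\ge0}\varepsilon_B(\alpha+\lambda k;z_0)\,\frac{(k+d_0-1)!}{k!}\,\frac{e^{kt_0-\alpha F(t_0)}}{W_k}.
\end{equation}

\textbf{Step 3. Asymptotics.} Put $x_1=F'(t_0+1)$ and fix $\delta>0$ with $[x_0-2\delta,x_0+2\delta]\subset(0,x_1)$. Choose $\eta\in(0,\frac12)$ with $|F'-x_0|\le\delta/2$ on $[t_0-2\eta,t_0+2\eta]$. Suppose that $|k-\alpha x_0|\ge\alpha\delta$. If $\tau-t_0$ has the sign of $k-\alpha x_0$ and $\eta\le|\tau-t_0|\le2\eta$, then
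\[
k(\tau-t_0)-\alpha\big(F(\tau)-F(t_0)\big)\ge\tfrac12\eta|k-\alpha x_0| .
\]
Restricting the integral $W_k$ to these $\tau$, we see that the $k$-th term of \eqref{series} is $O\big((\alpha+k)^{n-1}e^{-\eta|k-\alpha x_0|/2}\big)$. All such terms together contribute $O(\alpha^{-\infty})$. We may therefore insert a factor $\chi(k/\alpha)$ in \eqref{series}, where $\chi$ is smooth, is supported in $[x_0-2\delta,x_0+2\delta]$, and equals $1$ on $[x_0-\delta,x_0+\delta]$.

Write $h=1/\alpha$ and $\xi=hk$. Uniformly for $\xi\in\operatorname{supp}\chi$,
\[
\varepsilon_B(\alpha+\lambda k;z_0)\frac{(k+d_0-1)!}{k!}\sim\alpha^{n-1}P(\xi)Q(\xi)
\]
and
\[
\frac{W_k}{e^{kt_0-\alpha F(t_0)}}=e^{D(\xi,x_0)/h}\int_0^{x_1}e^{-D(\xi,s)/h}P(s)\,ds
\sim e^{D(\xi,x_0)/h}\sqrt{\frac{2\pi h}{\varphi(\xi)}}\;\cS(P\varphi)(\xi).
\]
Consequently
\[
\alpha^{-n}\varepsilon_V(\alpha;z_0,w_0)\sim h\sum_{\xi\in h\mathbb Z}\chi(\xi)\,\frac{e^{-D(\xi,x_0)/h}}{\sqrt{2\pi h\varphi(\xi)}}\;\frac{P\varphi\,Q}{\cS(P\varphi)}(\xi).
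\]
For $v\in C_c^\infty(I)$, the $l$-th derivative of $k\mapsto v(hk)e^{-D(hk,x_0)/h}$ is $O(h^{l/2})$, because $|\partial_\xi D|=O(\sqrt D)$ on $\operatorname{supp}v$. Its support has length $O(1/h)$. By Poisson summation, the sum of this function over $\mathbb Z$ differs from its integral by $O(h^\infty)$. So we may replace $h\sum_\xi$ by $\int d\xi$, term by term. Now \eqref{defT} and \eqref{exp} give \eqref{main}.
\end{proof}

Parts (a) and (b) of Lemma \ref{L1} give $S_1u=\frac12\varphi u''+uS_11$, and part (c) gives $T_11=S_11$. The coefficient of $h$ in \eqref{main} is thus the known formula \cite{HS,F2,F3}
\begin{equation}\label{scal}
(P\varphi)''=P\cdot\Big(\frac{2a_1}{y}+\frac{d_0(d_0-1)}x-2\ba_1\Big).
\end{equation}

We also recall the coefficients of complex space forms. A metric of constant holomorphic sectional curvature in dimension $k$, with $a_1=-\frac12k(k+1)A$, satisfies
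\begin{equation}\label{space}
\sum_ia_ih^i=\Pi_k(Ah).
\end{equation}
For $A>0$ this follows from the Bergman function $\prod_{l=1}^k(\alpha-lA)$ of the potential $-\frac1A\ln(1-\|w\|^2)$ on the unit ball. It extends to all $A$ because each $a_i$ is a polynomial in the curvature. In particular \eqref{space} applies to the potential $F_{A,c}(\ln\|w\|^2)$.

Integrating $dx/dt=x+Ax^2$ gives $x/(1+Ax)=ce^t$. So, in the local setting,
\begin{equation}\label{integ}
\varphi=x+Ax^2\quad\Longleftrightarrow\quad F=F_{A,c}+\mathrm{const}\ \text{ for some }c>0 .
\end{equation}

The next result is a local version, for an arbitrary base, of exact kernel computations in \cite{FT,F3}.

\begin{Theorem}\label{quad}
In the local setting the following hold.

$(\mathrm I)$ If $d=1$, $\varphi=x+Ax^2$ and $a_1=d_0\lambda-nA$, then $\sum_j\ba_jh^j=\Pi_n(Ah)$.

$(\mathrm{II})$ If $\varphi=x+\lambda x^2$, then
\begin{equation}\label{quadII}
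\sum_{j\ge0}\ba_jh^j=\sum_{i\ge0}\frac{b_i(z)h^i}{y^i}\,\frac{\Pi_n(\lambda h)}{\Pi_i(\lambda h)} .
\end{equation}
\end{Theorem}

\begin{proof}
Let $\varphi=x+Ax^2$. Put $u_l=y^lx^{d_0-1}\varphi$ and $\cP v=\cT(u_0Q_0v/\cS u_0)$. Theorem \ref{formula} for $d=0$, together with \eqref{space} and \eqref{integ}, gives $\cP1=\Pi_{d_0}(Ah)$. For general $d$, Theorem \ref{formula} reads
\begin{equation}\label{viaP}
\sum_j\ba_jh^j=\cP\Big(\frac{y^d\,\cS u_0}{\cS u_d}\sum_i\frac{a_ih^i}{y^i}\Big).
\end{equation}
By Lemma \ref{L1}(b),
\begin{equation}\label{rec}
\cS u_l=y\,\cS u_{l-1}+h\,\cS(\lambda\varphi u_{l-1}'),\qquad \cP(yv)=(y+\lambda h\varphi\partial_x)\cP v .
\end{equation}

(I) Here $\lambda\varphi u_0'=a_1u_0+nAu_1$, so $(1-nAh)\cS u_1=(y+a_1h)\cS u_0$. The base is a curve of constant curvature, so $\sum_ia_ih^iy^{-i}=1+a_1h/y$ by \eqref{space}. The right side of \eqref{viaP} is therefore $(1-nAh)\cP1=\Pi_n(Ah)$.

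(II) Here $A=\lambda$, $\varphi=xy$ and $\varphi u_{l-1}'=(d_0+l)u_l-lu_{l-1}$. Thus
\[
\big(1-(d_0+l)\lambda h\big)\cS u_l=(y-l\lambda h)\cS u_{l-1},\qquad
\frac{y^d\,\cS u_0}{\cS u_d}=\frac{\Pi_n(\lambda h)}{\Pi_{d_0}(\lambda h)\,\Pi_d(\lambda h/y)} .
\]
Insert this in \eqref{viaP} and use \eqref{defb} with $h/y$ for $h$. We get
\[
\sum_j\ba_jh^j=\frac{\Pi_n(\lambda h)}{\Pi_{d_0}(\lambda h)}\sum_ib_ih^i\,\cP v_i,\qquad v_i=\prod_{l=1}^i\frac1{y-l\lambda h}.
\]
The operator $L_i=y-i\lambda h+\lambda h\varphi\partial_x$ is injective on $C^\infty(I)[[h]]$, since $y>0$. By \eqref{rec} we have $L_i\cP v_i=\cP v_{i-1}$, and direct calculation gives $L_iy^{-i}=(1-i\lambda h)y^{1-i}$. Induction on $i$ now yields $\cP v_i=y^{-i}\,\Pi_{d_0}(\lambda h)/\Pi_i(\lambda h)$, which proves \eqref{quadII}.
\end{proof}

\section{The K\"ahler metrics with constant coefficients $\ba_1$ and $\ba_j$}

We first study the profile that models a pole of order $m$. In the next two lemmas $m\ge1$ is an integer, and
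\[
I=(0,\infty),\qquad\varphi(x)=x^{-m},\qquad X=hx^{-m-2}.
\]

\begin{Lemma}\label{L2}
We have $\cS1=H(X)$, where $H(X)=1-\sum_{k\ge1}\theta_kX^k$ and every $\theta_k$ is positive.
\end{Lemma}

\begin{proof}
Put $q=(m+2)/(m+1)$, so that $1<q<2$. In \eqref{defS} substitute $\tau=(s/x)^{m+1}$. Near $\tau=1$ introduce the analytic coordinate $\zeta$ by
\begin{equation}\label{zeta}
\frac{\tau^q-1-q(\tau-1)}{q(q-1)}=\frac{\zeta^2}2,\qquad \tau=1-\zeta+r(\zeta),\qquad r(\zeta)=\sum_{k\ge2}\beta_k\zeta^k .
\end{equation}
With $Y=(m+1)^2X$ we find
\[
\frac{D(x,s)}h=\frac{\tau^q-1-q(\tau-1)}{(m+2)X}=\frac{\zeta^2}{2Y},\qquad
\sqrt{\frac{\varphi(x)}{2\pi h}}\,\frac{ds}{\varphi(s)}=\frac{d\tau}{\sqrt{2\pi Y}} .
\]
Since $|d\tau/d\zeta|=1-r'(\zeta)$ near $0$, the Gaussian moments give
\begin{equation}\label{Sone}
\cS1=1-\sum_{k\ge1}(2k+1)!!\,\beta_{2k+1}Y^k .
\end{equation}

It remains to show that the $\beta_k$ are positive. We derive a recurrence from a differential equation, as is done for Stirling's series in \cite{Mar}. Differentiate the first equation in \eqref{zeta} with respect to $\zeta$, multiply by $\tau$, and eliminate $\tau^q$. This gives $(\tau-1+\frac q2\zeta^2)\tau'=\zeta\tau$, or equivalently
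\[
(\zeta r)'=\Big(1-\frac q2\Big)\zeta^2+rr'+\frac q2\zeta^2r'-\zeta r .
\]
Hence $\beta_2=(2-q)/6>0$, and for $k\ge3$
\[
(k+1)\beta_k=\Big(\frac{q(k-1)}2-1\Big)\beta_{k-1}+\frac{k+1}2\sum_{l=2}^{k-1}\beta_l\beta_{k+1-l}.
\]
As $q(k-1)/2-1\ge q-1>0$, induction shows that $\beta_k>0$ for all $k\ge2$.
\end{proof}

\begin{Lemma}\label{L3}
There are numbers $c_j(m)>0$, $j\ge2$, such that
\[
\cT\Big(\frac1{\cS1}\Big)=\cT\Big(\frac x{\cS x}\Big)=1+\sum_{j\ge2}c_j(m)X^j .
\]
\end{Lemma}

\begin{proof}
Lemma \ref{L1}(b) gives $\cS x=x\,\cS1$, and so the first equality. Define $\cB u=\cT(u\,\check\cS1)$. Since $\check\cS1=H(-X)$,
\begin{equation}\label{TB}
\cT\Big(\frac1{\cS1}\Big)=\cB\Big(\frac1{H(X)H(-X)}\Big).
\end{equation}
By Lemma \ref{L2}, the series $-\ln H=\sum_{l\ge1}(1-H)^l/l=\sum_{k\ge1}\ell_kX^k$ has $\ell_k>0$ for all $k$. Therefore
\begin{equation}\label{even}
\frac1{H(X)H(-X)}=\exp\Big(2\sum_{k\ge1}\ell_{2k}X^{2k}\Big)=1+\sum_{k\ge1}\gamma_kX^{2k},\qquad\gamma_k>0 .
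\end{equation}

Next we show that $\cB$ preserves positivity. By Lemma \ref{L1}(a), for integers $l\ge0$ there are constants $\kappa_{l,i}$ with
\[
\cB(x^{-l})=x^{-l}\sum_{i\ge0}\kappa_{l,i}X^i,\qquad\kappa_{l,0}=1 .
\]
Lemma \ref{L1}(c) says that $\cB1=1$, so $\kappa_{0,i}=0$ for $i\ge1$. Lemma \ref{L1}(b) gives $\cB(x^{1-l})=(x+hx^{-m}\partial_x)\cB(x^{-l})$, that is,
\[
\kappa_{l,i}=\kappa_{l-1,i}+\big(l+(m+2)(i-1)\big)\kappa_{l,i-1}\qquad(l,i\ge1).
\]
By induction, $\kappa_{l,i}>0$ for all $l\ge1$ and $i\ge0$.

Finally, insert \eqref{even} in \eqref{TB}, writing $X^{2k}=h^{2k}x^{-2k(m+2)}$. There is no term linear in $X$, and for $j\ge2$
\[
c_j(m)=\sum_{1\le k\le j/2}\gamma_k\,\kappa_{2k(m+2),\,j-2k}>0 .\qedhere
\]
\end{proof}

\begin{Remark}
For $m=1$ the recurrences give $\theta_1=\frac16$ and $\theta_2=\frac{35}{72}$. Hence $c_2(1)=2\theta_2+\theta_1^2=1$ and $c_3(1)=\kappa_{6,1}c_2(1)=21$. These values agree with the leading poles obtained from the curvature expressions in \cite[Section 3]{F2} and \cite[Section 3]{LSZ2}.
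\end{Remark}

\begin{Theorem}\label{pole}
In the local setting, suppose that $\ba_1$ is constant. Then $a_1$ is constant, $\varphi$ is a rational function, and exactly one of the following holds.

$(\mathrm I)$ $\varphi$ is a polynomial of degree at most $2$ which vanishes at every multiple root of $P$.

$(\mathrm{II})$ $\varphi$ has a pole at a root of $P$, and for each $z\in\Omega$ the functions $1,\ba_2,\ba_3,\dots$ of $x\in I$ are linearly independent.
\end{Theorem}

\begin{proof}
By \eqref{scal}, $a_1$ does not depend on $z$. The right side of \eqref{scal} is a polynomial of degree at most $\deg P$. So $P\varphi$ is a polynomial of degree at most $\deg P+2$, and $\varphi$ is rational, with finite poles only at roots of $P$.

Let $x_*$ be a root of $P$ of multiplicity $m_0\ge1$, and put $\sigma=x-x_*$. The right side of \eqref{scal} is $O(\sigma^{m_0-1})$. Hence
\begin{equation}\label{affine}
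P\varphi=C_0+C_1\sigma+O(\sigma^{m_0+1})
\end{equation}
for constants $C_0$ and $C_1$. If $\varphi$ is a polynomial and $m_0\ge2$, then $C_0=C_1=0$, and so $\varphi(x_*)=0$. This gives (I) when $\varphi$ has no finite pole.

Suppose now that $\varphi=C\sigma^{-m}(1+O(\sigma))$ at some root $x_*$, with $m\ge1$ and $C\ne0$. Then $(C_0,C_1)\ne(0,0)$ in \eqref{affine}. So $P\varphi$ vanishes at $x_*$ to an order $\iota\in\{0,1\}$.

Fix $z$. By \eqref{main} and Lemma \ref{L1}(a), every $\ba_j$ is the restriction to $I$ of a rational function of $x$. To find its leading term at $x_*$, say that a series $\sum_kh^kU_k$ of rational functions has \emph{weight} $\nu$ if
\[
U_k=\sigma^{\nu-(m+2)k}\big(\upsilon_k+O(\sigma)\big)\quad\text{for all }k,
\]
where the constants $\upsilon_k$ may be zero. Call $\sum_kh^k\upsilon_k\sigma^{\nu-(m+2)k}$ its \emph{leading part}. Taking leading parts commutes with products, and with reciprocals when $\upsilon_0\ne0$.

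By Lemma \ref{L1}(a), $\cS$ and $\cT$ preserve weights. On leading parts they act as the operators of the profile $\sigma^{-m}$ with $h$ replaced by $Ch$, because $S_k$ and $T_k$ are homogeneous of degree $k$ in $\varphi$. The coefficient of $h^k$ in $Q$ has a pole of order at most $k$ at $x_*$, so $Q$ has weight $0$ and leading part $1$. The function $P\varphi$ has weight $\iota$, and its leading part is a nonzero multiple of $\sigma^\iota$. Thus \eqref{main} and Lemma \ref{L3} give
\[
\ba_j=\frac{c_j(m)\,C^j}{\sigma^{(m+2)j}}\big(1+O(\sigma)\big),\qquad j\ge2,
\]
with $c_j(m)C^j\neq0$. The rational functions $1,\ba_2,\ba_3,\dots$ have distinct orders at $x_*$. They are therefore linearly independent, and so are their restrictions to $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{metric}, $F''>0$ and $1+\lambda F'>0$. Since $\Phi_F$ is a smooth K\"ahler potential across $w=0$, we have $F(t)=f(e^t)$ with $f$ smooth up to $0$ and $f'(0)>0$. Hence $x\to0$ and $\varphi(x)/x\to1$ as $t\to-\infty$. In particular $x>0$, and $M\setminus\{w=0\}$ is in the local setting. By continuity it suffices to test the constancy of coefficients on this set.

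Suppose that $\ba_1$ and $\ba_j$ are constant. Then alternative (I) of Theorem \ref{pole} holds, and the behavior at $x=0$ gives $\varphi=x+Ax^2$. By \eqref{integ}, $F=F_{A,c}$.

If $d=1$, evaluating the polynomial identity \eqref{scal} at $x=-1/\lambda$ gives $a_1=d_0\lambda-nA$. This is (i). Conversely, under (i) all coefficients are constant by Theorem \ref{quad}(I).

If $d>1$, then $-1/\lambda$ is a multiple root of $P$. So $\varphi(-1/\lambda)=0$, which means $A=\lambda$. It remains to decide when $\ba_1$ and $\ba_j$ are constant for $F=F_{\lambda,c}$. By \eqref{quadII},
\begin{equation}\label{ak}
\ba_k=\sum_{i=0}^ke_{ik}\,\frac{b_i(z)}{y^i},
\end{equation}
where $e_{ik}$ is the coefficient of $h^{k-i}$ in $\Pi_n(\lambda h)/\Pi_i(\lambda h)$. If $i\le n$, this quotient is $\prod_{l=i+1}^n(1-l\lambda h)$, so $e_{ik}\ne0$ for $i\le k\le n$ and $e_{ik}=0$ for $k>n$. If $i>n$, it is $\prod_{l=n+1}^i(1-l\lambda h)^{-1}$, so $e_{ik}\ne0$ for all $k\ge i$.

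The powers of $y$ are linearly independent. Hence, for $1\le k\le n$, $\ba_k$ is constant exactly when $b_1=\dots=b_k=0$. For $k>n$, $\ba_k$ is constant exactly when $b_{n+1}=\dots=b_k=0$, and it is then zero. This proves the classification for $d>1$, and the assertions about the other coefficients.

Finally, let $M$ be the Hartogs domain, with $\lambda=1$, $g_\phi$ complete and $F=F_{A,c}$. Necessarily $Ac\le1$. If $Ac<1$, the metric extends across $t=0$ and is incomplete. If $Ac=1$, then $A>0$ and $F(t)\to+\infty$ as $t\to0$. By \eqref{metric} and $\varphi\ge Ax^2$, we have $g_F\ge g_\phi+A|\partial(F\circ t)|^2$. Along a curve of finite length, $z$ therefore stays in a compact subset of $\Omega$ and $F(t)$ stays bounded. Such a curve stays in a compact subset of $M$, so $g_F$ is complete.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
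The domain $\Omega(\mu,d_0)$ is Stein and contractible, so $g$ has a global potential. By \cite[Lemma 4.1]{F2}, a $\mathcal G$-invariant K\"ahler metric with a global potential equals $\nu g_F$ for some $\nu>0$ and some $F$ with $F(-\infty)=0$. Here $\lambda=1$ and $\phi=-\mu\ln N$. Multiplying a metric by $\nu$ multiplies $\ba_k$ by $\nu^{-k}$, so we may take $\nu=1$.

The metric $g_\phi$ is complete and K\"ahler-Einstein. For large $\alpha$ its Bergman function is a polynomial in $\alpha$ of degree $d$, independent of $z$, and $a_1=-dp/(2\mu)$; see \cite{FT} or \cite[Section 4]{F2}. So $\sum_ia_ih^i$ is a polynomial of degree at most $d$. The polynomials $h^i\Pi_d(h)/\Pi_i(h)$, $0\le i\le d$, form a basis of the space of such polynomials. Therefore
\begin{equation}\label{cartanb}
b_i=0\ \text{ for all }i>d,\qquad b_1=\frac d2\Big(d+1-\frac p\mu\Big).
\end{equation}
We now apply Theorem \ref{T1}, including its completeness statement.

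If $d=1$, then $p=2$ and $a_1=-1/\mu$. We obtain $F=-\frac1A\ln(1-e^t)$ with $A=\frac{d_0\mu+1}{(d_0+1)\mu}$, which is case (i).

If $d>1$, we obtain $F=-\ln(1-e^t)$, that is, $\Phi_F=-\ln(N^\mu-\|w\|^2)$. For this potential, \eqref{ak} and \eqref{cartanb} give $\ba_k=0$ for all $k>n$ and all $\mu$. So for $j>n$ the only remaining condition is $b_1=0$, or $\mu=p/(d+1)$. This is case (iii).

For $d>1$ and $2\le j\le n$, the conditions include $b_1=b_2=0$. Then $g_\phi$ has the same $a_1$ and $a_2$ as the metric with potential $-\ln(1-\|z\|^2)$ on the unit ball of $\C^d$. Both metrics are Einstein, so by \eqref{a12} they have the same scalar curvature and the same $|R|^2$. Thus $g_\phi$ attains equality in the inequality $|R_g|^2\ge2k_g^2/(d(d+1))$, and so it has constant holomorphic sectional curvature. Hence $\Omega$ is the ball, $p=d+1$ and $\mu=1$. Conversely, for the ball with $\mu=1$, \eqref{space} gives $b_i=0$ for all $i\ge1$. This is case (ii).
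\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $n\ge2$, positivity of $g$ gives $F'>0$ and $F''>0$. We are in the local setting with $d=0$, $d_0=n$ and $P=x^{n-1}$. Write $\ba_1=-\frac12n(n+1)A$. Integrating \eqref{scal} twice, we find constants $C$ and $C'$ with
\[
\varphi=Ax^2+x+Cx^{2-n}+C'x^{1-n}.
\]
If (a) holds, then $\varphi$ is a polynomial by Theorem \ref{pole}. This gives (c).

Assume (c). If $C=0$, then $g$ has constant holomorphic sectional curvature by \eqref{integ}, and $\sum_j\ba_jh^j=\Pi_n(Ah)$ by \eqref{space}. Otherwise $n=2$, $P=x$ and $Q=1+h/x$. Since $\varphi'=2Ax+1$, Lemma \ref{L1}(b) with $u=\varphi$ gives
\[
(1-2Ah)\,\cS(x\varphi)=(x+h)\,\cS\varphi .
\]
So \eqref{main} becomes $\sum_j\ba_jh^j=(1-2Ah)\,\cT(\varphi/\cS\varphi)$. By Theorem \ref{formula} with $d=0$ and $d_0=1$, the last factor is the series of coefficients of the metric with potential $F(\ln|w|^2)$ in one variable. By \eqref{scal}, that metric has constant first coefficient $-\varphi''/2=-A$. Its series is therefore $1-Ah$, by \eqref{space}. Thus $\sum_j\ba_jh^j=\Pi_n(Ah)$ in this case too, and (b) follows. Clearly (b) implies (a).

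If these conditions hold and $g$ is Ricci-flat, then $A=0$, and hence $\ba_2=0$. By \eqref{a12}, $|R_g|^2=24\ba_2=0$, so $g$ is flat.
\end{proof}

\end{document}
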